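\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{parag}[theorem]{}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Generally rational polynomials]{A short proof of Daigle's theorem on generally rational polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generally rational polynomial, field generator, purely inseparable extension, L\"uroth's theorem.}

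\begin{abstract}
Let $\bk$ be an algebraically closed field and $F\in\bk[X,Y]$.
Daigle proved that almost all curves $F=\lambda$ are rational if and only if
$\bk(X,Y)$ is purely inseparable over a subfield $\bk(F,G)$ and, in characteristic $p>0$,
$F$ is not a $p$-th power.
We give a short proof that works directly with parametrizations.
It uses neither the genus of a curve nor any theorem of Bertini type.
\end{abstract}

\maketitle

\section{Definitions and statements of results}

The following notation is fixed for the whole paper: $\bk$ is an algebraically closed field
of any characteristic, $A=\bk[X,Y]$ is a polynomial ring and $L=\bk(X,Y)$.
The letter $q$ stands for a power of $p$ if $\Char\bk=p>0$, and for $1$ if $\Char\bk=0$.
For a $\bk$-algebra $R$, the set $R^q$ of all $q$-th powers is then a $\bk$-subalgebra.

\begin{definition}
Let $F\in A$.
\begin{enumerate}
\item The ring $A/(F)$ is \emph{$\bk$-rational} if $F$ is irreducible and
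$\Frac(A/(F))$ is a simple transcendental extension of $\bk$.
\item $F$ is \emph{generally rational} if $A/(F-\lambda)$ is $\bk$-rational for all but
finitely many $\lambda\in\bk$.
\item $F$ is a \emph{field generator} if $L=\bk(F,G)$ for some $G\in L$, and a
\emph{pseudo field generator} if $L$ is purely inseparable over $\bk(F,G)$ for some $G\in L$.
\end{enumerate}
\end{definition}

In characteristic zero, generally rational polynomials and field generators have long been
known to coincide (cf.\ \cite{MS}). Daigle introduced pseudo field generators and obtained
the statement that holds in every characteristic. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[1.5 and 2.4]{Dai}}]\label{main}
For $F\in A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is generally rational;
\item[(a$'$)] $A/(F-\lambda)$ is $\bk$-rational for infinitely many $\lambda\in\bk$;
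\item[(b)] $F$ is a pseudo field generator, and $F\notin A^p$ when $\Char\bk=p>0$.
\end{enumerate}
\end{theorem}

Three further theorems are deduced in \cite{Dai} from the intermediate steps of the original
proof. To show that nothing is lost by replacing that proof, we recover them at the end of
Section~\ref{proofs}. They play no part in the proof of \ref{main}.

\begin{definition}
Let $F\in A\setminus\bk$.
A \emph{dicritical} of $F$ is a valuation ring of $L$ that contains $\bk(F)$ but not $A$.
It is \emph{purely inseparable} if its residue field is purely inseparable over $\bk(F)$.
A pseudo field generator is \emph{good} if one can take $G\in A$.
Finally, let $S$ be a nonsingular projective completion of $\Spec A$ on which $F$ defines a
morphism $S\to\mathbb P^1$. Then $F$ has \emph{no moving singularities} if almost all closed
fibers of this morphism are nonsingular.
\end{definition}

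\begin{corollary}[{\cite[1.8, 1.10, 1.11]{Dai}}]\label{cor}
Let $F\in A\setminus\bk$.
\begin{enumerate}
\item $F$ is a field generator if and only if it is generally rational and has no moving
singularities.
\item If $F$ is a pseudo field generator, then it is good if and only if one of its
dicriticals is purely inseparable.
\item If $F$ is generally rational, then it has exactly $1+\sum_{\lambda\in\bk}(n_\lambda-1)$
dicriticals, where $n_\lambda$ is the number of distinct prime factors of $F-\lambda$.
\end{enumerate}
\end{corollary}

\section*{Remarks and an example}

\noindent{\bf Earlier proofs.}
The only published proof of \ref{main} that we know is the one in \cite{Dai}.
For (b)$\Rightarrow$(a) it uses the Bertini--Matsusaka irreducibility theorem, results from EGA
on the separable degree along general fibers, and the invariance of the genus under purely
inseparable extensions. Here that implication is the computation of one kernel, which gives
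irreducibility and a parametrization at the same time.

For (a)$\Rightarrow$(b), the proof in \cite{Dai} reaches the geometric generic fiber by means of
Bertini--Matsusaka, Chevalley's constructibility theorem and a change of algebraically closed base
field. It descends to the perfect closure of $\bk(F)$ using the behavior of the genus under
constant field extensions, the description of genus zero fields by conics, and the theorems
of Tsen and Lang. Here the Nullstellensatz provides a parametrization over a finite extension of
$\bk(F)$, and a singular $2\times2$ matrix turns the parameter into a Galois invariant one.

One can also argue geometrically: resolve the pencil, take normalized Frobenius pullbacks until
the generic fiber is smooth (cf.\ \cite[\S2]{HS}), and apply the theorem of Noether, Enriques
and Tsen on ruled surfaces (cf.\ \cite[C.4]{Reid}). This is quick to describe, but it rests on
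smooth models, the constancy of the genus in families and the Riemann--Roch theorem.
Our proof of \ref{main} uses none of these. It quotes only the textbook facts listed in \ref{facts}.

\medskip
\noindent{\bf Origin of the ideas.}
The plan for (a)$\Rightarrow$(b), namely to pass to the generic fiber, descend, and take a $q$-th
power, is Daigle's. So are the degree bound and the equations in \ref{param}
(see \cite[2.3, 2.4]{Dai}). Lemma~\ref{closed} is a familiar property of irreducible polynomials
(cf.\ \cite{AP}). Lemma~\ref{descent} is an explicit version of the classical correspondence
between forms of $\mathbb P^1$ and forms of the $2\times 2$ matrix algebra; its proof uses Speiser's
averaging argument and Tsen's count of coefficients (cf.\ \cite[Ch.~X]{Serre}).
What this paper contributes is the direct proof of (b)$\Rightarrow$(a), and the observation that these
three lemmas, applied to a normal extension that need not be separable, suffice for the converse.

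\begin{example}
Both implications pass through an inclusion $L\subseteq\bk(u,v)$, in which $u$ selects the fiber
and $v$ is a parameter along it. For the polynomial $F=(X^p+Y^{p+1})Y$ of \cite[1.17]{Dai},
in characteristic $p$, one may take
\[
X=u/v-v^{p+1},\qquad Y=v^p,\qquad\text{so that}\qquad F=u^p .
\]
Setting $u=\lambda^{1/p}$ parametrizes the curve $F=\lambda$ for each $\lambda\neq0$.
\end{example}

\section{Preliminaries to the proofs}

\begin{parag}\label{facts}
Besides unique factorization in $A$, we use the following facts. Here $E$ is any field and
$T$ is an indeterminate.
\begin{enumerate}
\item[(i)] (\cite[\S10.2]{vdW}) Every field $E'$ with $E\subsetneq E'\subseteq E(T)$ is a simple
transcendental extension of $E$ (L\"uroth). If $a,b\in E[T]$ are coprime and $a/b\notin E$, then
$[E(T):E(a/b)]=\max(\deg a,\deg b)$. In particular, the generators of $E(T)$ over $E$ are the
quotients of two linearly independent elements of $E+ET$.
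\item[(ii)] (\cite[IX, \S1]{Lang}, \cite[I.7.2]{Har}) Polynomials over $E$ with no common zero
over an algebraic closure of $E$ generate the unit ideal. Fewer than $n$ quadratic forms in $n$
variables over $\bk$ have a common zero in $\bk^n\setminus\{0\}$.
\item[(iii)] (\cite[V, \S6; VI, \S\S1, 4]{Lang}) Distinct automorphisms of $E$ are linearly
independent over $E$. If $\Gamma$ is a finite group of automorphisms of $E$, with fixed field
$E^\Gamma$, then $[E:E^\Gamma]=|\Gamma|$. If $M/E$ is finite and normal, the fixed field of
$\Aut(M/E)$ is purely inseparable over $E$.
\end{enumerate}
\end{parag}

\begin{lemma}\label{closed}
If $F\in A$ is irreducible, then $\bk(F)$ is algebraically closed in $L$.
\end{lemma}

\begin{proof}
Let $w\in L$ be algebraic over $\bk(F)$. After multiplication by a nonzero element of $\bk[F]$,
it is integral over $\bk[F]$ and hence lies in $A$. We show that $w\in\bk[F]$ by induction on
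$\deg w$, the case $w\in\bk$ being clear.
Take a polynomial relation $P(F,w)=0$ over $\bk$. Dividing by a power of $F$, we may assume that
$P(0,T)\ne0$. The prime $F$ divides $P(0,w)$, and $P(0,T)$ splits over $\bk$, so
$w=\alpha+Fw'$ with $\alpha\in\bk$ and $w'\in A$. The inductive hypothesis applies to $w'$.
\end{proof}

\begin{lemma}\label{param}
Suppose that $F$ satisfies {\rm\ref{main}(a$'$)}, and let $\tau$ be an indeterminate.
There exist a finite normal extension $E$ of $\bk(\tau)$ and $x,y\in E(T)$, not both in $E$,
such that $F(x,y)=\tau$.
\end{lemma}

\begin{proof}
Let $d=\deg F$ and $F^*=Z^dF(X/Z,Y/Z)$. Let $a,b,c$ be polynomials in $T$ of degree at most $2d$,
with unknown coefficients $a_i,b_i,c_i$. With further unknowns $\xi_{ij},\eta_{ij}$, consider
\begin{equation}\label{system}
\begin{gathered}
F^*(a,b,c)=\tau c^d,\\
\textstyle\sum_{i,j}\big(\xi_{ij}(a_ic_j-a_jc_i)+\eta_{ij}(b_ic_j-b_jc_i)\big)=1 .
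\end{gathered}
\end{equation}
Comparing coefficients of powers of $T$, we view this as a finite system of polynomial equations
over $\bk[\tau]$. Over a field, the second line can be solved for the $\xi_{ij},\eta_{ij}$
exactly when $c\ne0$ and $a/c$, $b/c$ are not both constant. So it suffices to solve
\eqref{system} in an algebraic closure of $\bk(\tau)$. We then put $x=a/c$ and $y=b/c$,
and let $E$ be a finite normal extension containing the solution.

Suppose that $A/(F-\lambda)$ is $\bk$-rational, with field of fractions
$\bk(T)=\bk(\bar X,\bar Y)$. If $\bar X\notin\bk$, then $\bar Y$ is a root of the nonzero
polynomial $F(\bar X,Y)-\lambda$, so $[\bk(T):\bk(\bar X)]\le d$. Hence, constant or not, $\bar X$ is a
quotient of polynomials of degree at most $d$, by \ref{facts}(i). The same holds for $\bar Y$.
Writing them over a common denominator, we obtain a solution in $\bk$ of \eqref{system} with
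$\tau$ replaced by $\lambda$.

If \eqref{system} had no solution algebraic over $\bk(\tau)$, then by \ref{facts}(ii), after
clearing denominators, the ideal generated by its equations over $\bk[\tau]$ would contain a
nonzero $h\in\bk[\tau]$. Each of the infinitely many $\lambda$ above would be a root of $h$,
which is impossible.
\end{proof}

\begin{lemma}\label{descent}
Let $M=E(t)$ be a simple transcendental extension of a field $E$. Let $\Gamma$ be a finite group of
automorphisms of $M$ that preserves $E$ and acts faithfully on it.
If $E^\Gamma=\bk(u)$ with $u$ transcendental over $\bk$, then $M^\Gamma=\bk(u,v)$ for some $v$.
\end{lemma}

\begin{proof}
Let $W=E+Et$. By a \emph{lift} of $\sigma\in\Gamma$ we mean a bijection $g:W\to W$ of the form
$g(w)=h\,\sigma(w)$ with $h\in M^*$. Lifts exist: $\sigma(t)$ generates $M$ over $E$, so
$\sigma(t)=h'/h$ for a basis $h,h'$ of $W$, and then $h\,\sigma(W)=W$.
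Two lifts of $\sigma$ differ by a factor $e$ with $eW=W$, that is, by an element of $E^*$.
A composite of lifts is a lift of the composite.
Hence $\sigma\cdot B=gBg^{-1}$ defines an action of $\Gamma$ on the four-dimensional
space $V=\End_E(W)$. It satisfies
\[
\sigma\cdot(eB)=\sigma(e)\,(\sigma\cdot B)\quad(e\in E),\qquad \det(\sigma\cdot B)=\sigma(\det B),
\]
because the matrix of $\sigma\cdot B$ in the basis $g(1),g(t)$ is obtained by applying $\sigma$
to the matrix of $B$ in the basis $1,t$.

The invariant elements span $V$. Indeed, if an $E$-linear form $\ell$ vanishes on them, then for all
$B\in V$ and $e\in E$,
\[
\textstyle 0=\ell\big(\sum_\sigma\sigma\cdot(eB)\big)=\sum_\sigma\sigma(e)\,\ell(\sigma\cdot B),
\]
so $\ell=0$ by \ref{facts}(iii). Choose an invariant basis $B_1,\dots,B_4$ of $V$.

The quadratic form $\det(\sum z_iB_i)$ maps $\bk(u)^4$ into $E^\Gamma=\bk(u)$, so its
coefficients lie in $\bk(u)$. Scale it so that they are polynomials in $u$, of degree at most $m$, say.
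If the $z_i\in\bk[u]$ have degree at most $m$, the vanishing of the form amounts to $3m+1$
homogeneous quadratic equations in the $4m+4$ coefficients of the $z_i$.
By \ref{facts}(ii) there is a nonzero solution. Thus $V$ contains an invariant element $B$ of rank one.

Let $\ker B=Ew$. Since the $B_i$ span $V$, we have $B_i(w)\notin Ew$ for some $i$. Put
\[
v=B_i(w)/w ,
\]
so that $M=E(v)$ by \ref{facts}(i). A lift $g$ of $\sigma\in\Gamma$ commutes with $B$, so
$g(w)=ew$ with $e\in E^*$. It also commutes with $B_i$, so
\[
\sigma(v)=\frac{g(B_i(w))}{g(w)}=\frac{B_i(ew)}{ew}=v .
\]
Therefore $\bk(u,v)\subseteq M^\Gamma$. Equality holds because
$[M:\bk(u,v)]\le[E:\bk(u)]=|\Gamma|=[M:M^\Gamma]$.
\end{proof}

\section{Proofs}\label{proofs}

In Theorem~\ref{main}, (a) implies (a$'$) because $\bk$ is infinite.

\begin{proof}[Proof that \ref{main}{\rm(b)} implies \ref{main}{\rm(a)}]
Choose $G\in L$ and $q$ such that $X^q,Y^q\in\bk(F,G)$. Let $u=F^{1/q}$ and $v=G^{1/q}$, in an
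algebraic closure of $L$. Then $X,Y\in\bk(u,v)$. So $u,v$ are algebraically independent over $\bk$, and
\[
A\subseteq R=\bk[u,v,1/c]
\]
for some nonzero polynomial $c=c(u,v)$. The algebra $R^q=\bk[F,G,1/c^q]$ is contained in $L$,
hence in $A[1/H]$ for some nonzero $H\in A$. Since $F\notin\bk$, and $F\notin A^p$ in
characteristic $p$, some partial derivative $F'$ of $F$ is nonzero.
We may assume that $F'$ divides $H$.

Let $\lambda=\mu^q\in\bk$. With finitely many exceptions, $c(\mu,T)\ne0$ and $F-\lambda$ is coprime
to $H$, since the polynomials $F-\lambda$ are pairwise coprime. Fix such a $\lambda$.
Then $F-\lambda$ is squarefree, as a repeated factor would divide $F'$.
The substitution $(u,v)\mapsto(\mu,T)$ is a homomorphism $R\to\bk(T)$ with kernel $(u-\mu)R$.
We claim that
\[
A\cap(u-\mu)R=(F-\lambda)A .
\]
The left side contains $F-\lambda=(u-\mu)^q$. Conversely, if $z$ lies in the left side, then
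$z^q\in(F-\lambda)R^q\subseteq(F-\lambda)A[1/H]$. Being squarefree and coprime to $H$,
the polynomial $F-\lambda$ divides $z$ in $A$.

So $A/(F-\lambda)$ is a one-dimensional $\bk$-subalgebra of $\bk(T)$. Hence $F-\lambda$ is
irreducible, and $A/(F-\lambda)$ is $\bk$-rational by L\"uroth's theorem.
\end{proof}

\begin{proof}[Proof that \ref{main}{\rm(a$'$)} implies \ref{main}{\rm(b)}]
Some $F-\lambda$ is irreducible. Hence $F\notin A^p$ in characteristic $p$, and
$\bk(F)=\bk(F-\lambda)$ is algebraically closed in $L$ by \ref{closed}.

Take $E,x,y$ as in \ref{param}. The field $\bk(x,y)$ contains $\tau$ and an element
transcendental over $\bk(\tau)$, so $x,y$ are algebraically independent over $\bk$.
We may therefore identify $X,Y,F$ with $x,y,\tau$, which makes $L$ a subfield of $E(T)$.
By L\"uroth's theorem, the compositum $M=EL$ has the form $E(t)$.

Since $E/\bk(F)$ is finite and normal, so is $M/L$. The group $\Gamma=\Aut(M/L)$ preserves $E$,
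and acts faithfully on it because $M=EL$. By \ref{facts}(iii) there is a $q$ with
$(M^\Gamma)^q\subseteq L$. The elements of $(E^\Gamma)^q$ then lie in $L$ and are algebraic over
$\bk(F)$, so
\[
\bk(F^q)\subseteq(E^\Gamma)^q\subseteq\bk(F).
\]
Applying L\"uroth's theorem and taking $q$-th roots, we get $E^\Gamma=\bk(u)$ with $u^q\in\bk(F)\setminus\bk$.
Now \ref{descent} gives $L\subseteq M^\Gamma=\bk(u,v)$. The element $G=v^q$ belongs to $L$, and
\[
L^q\subseteq\bk(u^q,v^q)\subseteq\bk(F,G).
\]
Thus $F$ is a pseudo field generator, and Theorem~\ref{main} is proved.
\end{proof}

\begin{proof}[Proof of \ref{cor}]
In this proof we use standard facts about curves freely. Let $K=\bk(F)$, and let $\cA$ be the
localization of $A$ at $\bk[F]\setminus\{0\}$. As $\cA$ is normal, it consists of the elements of
the function field $L/K$ whose poles are all dicriticals.

(1) The generic fiber $C$ of $S\to\mathbb P^1$ is the regular projective model of $L/K$.
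Since the morphism is flat and proper, $F$ has no moving singularities if and only if $C$ is smooth
over $K$. If $L=K(G)$, then $C\cong\mathbb P^1_K$ is smooth. Moreover, $F$ is then not a proper power in $L$,
so it is generally rational by \ref{main}.
Conversely, let $F$ be generally rational and $C$ smooth. Then $C$ is geometrically integral by
\ref{closed}, and has genus zero by \ref{param} and L\"uroth's theorem. Being smooth, it has a point over a finite Galois
extension $E$ of $K$, so $EL=E(t)$. Applying \ref{descent} to the Galois group of $EL/L$,
with $u=F$, gives $L=\bk(F,v)$.

(2) Let $L$ be purely inseparable over $K(G)$. Each place of $K(G)/K$ extends uniquely to $L$, with
a purely inseparable extension of residue fields. If $G\in A$, the pole of $G$ is therefore a purely
inseparable dicritical. Conversely, such a dicritical lies over the pole of $G$ or over the zero of
an irreducible polynomial $G^q-a$ with $a\in K$. In the second case, replace $G$ by $1/(G^q-a)$.
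The dicritical is now the only pole of $G$, so $G\in\cA$. Multiplying by a nonzero
element of $\bk[F]$, we get $G\in A$.

(3) Let $r$ be the number of dicriticals. By \ref{main} we can choose $G$ as in (2), and $K$ is the field of
constants of $L$ by \ref{closed}. Every divisor of degree zero on $L/K$ has a positive multiple that
is pulled back from $K(G)$, and hence is principal. So $\cA^*/K^*$ embeds, with torsion cokernel,
in the group of divisors of degree zero supported on the dicriticals. Its rank is therefore $r-1$.
On the other hand, $\cA^*/\bk^*$ is free on the prime factors of the polynomials $F-\lambda$,
and $K^*/\bk^*$ is free on the $F-\lambda$ themselves. So the rank of $\cA^*/K^*$ is also
$\sum_\lambda(n_\lambda-1)$.
\end{proof}

\end{document}
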